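\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fth}{\tilde{\mathfrak{h}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}

\title[Balanced metrics via rank-one matrices]
{Balanced metrics on $\mathfrak{sl}(2m-1,\mathbb{R})$ via rank-one matrices}
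\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-regular complex structures, semisimple Lie algebras, balanced metrics, pluriclosed metrics}
\subjclass[2020]{Primary: 53C55; Secondary: 22E46}

\begin{document}

\begin{abstract}
Fino, Grantcharov and Mainenti found non-regular complex structures on $\mathfrak{sl}(2m-1,\mathbb{R})$, $m\ge2$, which carry balanced metrics and no pluriclosed ones. We give a short, elementary proof of their result. Non-regularity follows from a count of nilpotent matrices, and the balanced metric comes from a basis of $(1,0)$-vectors, each of which commutes with its own conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Balanced metrics are Hermitian metrics whose fundamental form is coclosed \cite{Mic}. Semisimple Lie groups are a natural place to look for non-K\"ahler examples: in even dimension they carry left-invariant complex structures \cite{Mor}, and these descend to compact quotients. The best understood structures are the \emph{regular} ones, studied by Snow \cite{Snow}, which are also right-invariant under a Cartan subgroup. Giusti and Podest\`a \cite{GP} constructed regular structures with balanced metrics on the even-dimensional non-compact simple groups of inner type. Kwong \cite{Kw1} then determined which regular structures admit balanced or pluriclosed metrics.

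Less is known in the non-regular case. An example on $\fsl(3,\R)$ occurs in the classification of Sasaki \cite{Sas}, and one on $\fsl(2,\C)$ was found recently by Kwong and Mainenti \cite{KM}. Fino, Grantcharov and Mainenti extended Sasaki's example to a complex structure $J_\fq$ on $\fsl(2m-1,\R)$, for every $m\ge2$. They proved that $J_\fq$ is non-regular, that it admits a balanced metric, and that it admits no pluriclosed metric \cite[Lemma 5.1, Theorems 5.2 and 5.3, Corollary 5.5]{FGM}.

In this paper we give a simpler proof of these statements. The complex structure is the one of \cite{FGM}, written in matrices and with an arbitrary admissible Cartan part. What changes is the argument for each of the three properties. Let $\fq$ be the space of $(1,0)$-vectors and $\sigma$ the complex conjugation.

In \cite{FGM}, non-regularity is obtained by studying, root by root, the elements of $\sigma(\fq)$ that normalize $\fq$. We observe instead that the nilpotent matrices in $\fq$ span one dimension less than regularity requires (Theorem \ref{thm:nonreg}).

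The balanced metric of \cite{FGM} is given by a basis of $\fq$ for which the non-zero brackets $[X,\sigma(X)]$ are computed and made to cancel in pairs, by means of identities among Killing form constants. Our main point is that no cancellation is needed: $\fq$ has a basis for which \emph{every} bracket $[X,\sigma(X)]$ is zero (Theorem \ref{thm:bal}). It is built from diagonal and rank-one matrices, and for the latter the verification is the vanishing of a dot product.

Finally, pluriclosed metrics are excluded in \cite{FGM} through the structure equations of a subalgebra $\fsl(3,\R)$. We also restrict to a subalgebra, but to the two-dimensional complex Lie algebra $\mathfrak{aff}(\C)$ (Corollary \ref{cor:skt}).

The paper is organized in two further sections. Section \ref{sec:prelim} contains the definitions and two known facts on Hermitian Lie algebras, with their short proofs. Section \ref{sec:sl} treats $\fsl(2m-1,\R)$. No result of \cite{FGM} is used in the proofs.

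\section{Balanced and pluriclosed metrics}\label{sec:prelim}

Let $\fg_0$ be a real Lie algebra of dimension $2n$, let $\fg$ be its complexification, and let $\sigma$ be the conjugation of $\fg$ fixing $\fg_0$. A complex structure $J$ on $\fg_0$ is equivalent to a complex subalgebra $\fq\subset\fg$ with $\fg=\fq\oplus\sigma(\fq)$, namely the $i$-eigenspace of $J$. A Hermitian metric on $(\fg_0,J)$, with fundamental form $\omega$, is \emph{balanced} if $d\omega^{n-1}=0$ and \emph{pluriclosed} if $\partial\bar\partial\omega=0$.

\begin{definition}[\cite{Snow}, see also {\cite[Section 2.2]{KM}}]\label{def:reg}
For $\fg_0$ semisimple, $J$ is \emph{regular} if $\fq$ is normalized by a $\sigma$-stable Cartan subalgebra of $\fg$, and \emph{non-regular} otherwise.
\end{definition}

The first fact we need is a special case of a criterion of Andrada and Villacampa \cite[Lemma 2.1]{AV}.

\begin{lemma}\label{lem:bal}
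Let $\fg_0$ be unimodular, and let $X_1,\dots,X_n$ be a basis of $\fq$ with $[X_j,\sigma(X_j)]=0$ for all $j$. Then the Hermitian metric for which this basis is unitary is balanced.
\end{lemma}

\begin{proof}
Put $\nu=\omega^n$. By unimodularity, $d\iota_Y\nu=\mathcal L_Y\nu=0$ for all $Y\in\fg$, so Cartan's formula gives $d(\iota_X\iota_Y\nu)=\mathcal L_X\iota_Y\nu=\iota_{[X,Y]}\nu$. Hence the forms $\iota_{X_j}\iota_{\sigma(X_j)}\nu$ are closed, and $\omega^{n-1}$ is a multiple of their sum.
\end{proof}

The second is that $\mathfrak{aff}(\C)$ has no pluriclosed metric, cf.\ \cite[Corollary 6.4]{MS}.

\begin{lemma}\label{lem:skt}
Suppose that $H,Y\in\fq$ satisfy $[H,Y]=Y\ne0$, and that both commute with $\sigma(H)$ and $\sigma(Y)$. Then $(\fg_0,J)$ has no pluriclosed metric.
\end{lemma}

\begin{proof}
The four vectors span the complexification of a $J$-invariant subalgebra of $\fg_0$. Its $(1,0)$-forms $\xi,\eta$ dual to $H,Y$ satisfy $d\xi=0$ and $d\eta=-\xi\wedge\eta$. Both are $\bar\partial$-closed, so $\partial\bar\partial(\varphi\wedge\bar\psi)=-d\varphi\wedge d\bar\psi$ for $\varphi,\psi\in\{\xi,\eta\}$. Restrict any Hermitian form $\omega$ to the subalgebra, and let $c>0$ be the coefficient of $i\,\eta\wedge\bar\eta$. Then $\partial\bar\partial\omega$ restricts to $-ic\,\xi\wedge\eta\wedge\bar\xi\wedge\bar\eta\neq0$.
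\end{proof}

\section{Complex structures on \texorpdfstring{$\fsl(2m-1,\R)$}{sl(2m-1,R)}}\label{sec:sl}

Fix $m\ge2$ and put $k=m-1$. We label the standard basis of $\C^{2k+1}$ as $e_{-k},\dots,e_k$, and write $E_{j,l}=e_je_l^T$ for the elementary matrices. Let $\sigma$ be the antilinear involution of $\C^{2k+1}$ with $\sigma(e_j)=e_{-j}$. It acts on matrices by $\sigma(X)=\sigma\circ X\circ\sigma$, so that
\[
\sigma(E_{j,l})=E_{-j,-l},\qquad \sigma(uv^T)=\sigma(u)\sigma(v)^T,\qquad \sigma(XY)=\sigma(X)\sigma(Y).
\]
The fixed matrices are the endomorphisms of the real vector space $\{u:\sigma(u)=u\}$. Thus the real form of $\fg=\fsl(2k+1,\C)$ defined by $\sigma$ is $\fg_0\simeq\fsl(2m-1,\R)$.

\subsection{Non-regular complex structures on \texorpdfstring{$\fsl(2m-1,\R)$}{sl(2m-1,R)}}

Let $\fh\subset\fg$ be the subalgebra of diagonal matrices $H=\operatorname{diag}(h_{-k},\dots,h_k)$. Choose any complex subspace $\fth$ such that
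\begin{equation}\label{eq:h}
\fth\subset\{H\in\fh: h_{-1}=h_0\},\qquad \fh=\fth\oplus\sigma(\fth).
\end{equation}
For instance, $\fth=\{H\in\fh:h_{-k}=\dots=h_0\}$ will do: it has dimension $k$, and it meets its conjugate only in traceless scalar matrices. Set
\[
S=E_{-1,0}+E_{0,-1},\qquad
\fn=\operatorname{span}_\C\{E_{j,l}: j<l,\ (j,l)\ne(-1,0)\},
\]
and define
\begin{equation}\label{eq:q}
\fq=\fth\oplus\C S\oplus\fn .
\end{equation}
The elements of $\fq$ are block upper triangular, with one $2\times2$ diagonal block, in the positions $-1,0$, and all other diagonal blocks of size one. The space $\fn$ consists of all strictly block upper triangular matrices, and
\begin{equation}\label{eq:dim}
\dim\fn=k(2k+1)-1 .
\end{equation}

\begin{lemma}\label{lem:cs}
The subspace $\fq$ defines a complex structure $J_\fq$ on $\fsl(2m-1,\R)$.
\end{lemma}

\begin{proof}
The block diagonal part $\fth\oplus\C S$ is abelian, because $h_{-1}=h_0$ on $\fth$. Hence $[\fq,\fq]\subset\fn\subset\fq$.

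Let $X\in\fq\cap\sigma(\fq)$. Its only possibly non-zero entry below the diagonal is $X_{0,-1}=X_{-1,0}$, and its only possibly non-zero entry above the diagonal is $X_{0,1}=X_{1,0}$. Each condition forces the entry left by the other to vanish, so $X\in\fth\cap\sigma(\fth)=0$. Since $\dim\fq=2k(k+1)=\frac12\dim\fg$, we get $\fg=\fq\oplus\sigma(\fq)$.
\end{proof}

\begin{remark}
The structure of \cite[Lemma 5.1]{FGM} is of the form \eqref{eq:q}. It is defined from a $\sigma$-stable Cartan subalgebra, with simple roots satisfying $\sigma\alpha_j=-\alpha_{2m-1-j}$, as the span of a particular $\fth\subset\ker\alpha_{m-1}$ complementary to its conjugate, of the positive root vectors other than $E_{\alpha_{m-1}}$, and of $E_{\alpha_{m-1}}+\sigma(E_{\alpha_m})$. Take a weight basis $e_{-k},\dots,e_k$ of the standard representation, or of its dual, ordered so that $\alpha_j(H)=h_{j-m}-h_{j-m+1}$. The condition on the roots allows us to scale it so that $\sigma(e_j)=e_{-j}$. Then $\fth$ satisfies \eqref{eq:h}, the root vectors span $\fn$, and the last generator is $aE_{-1,0}+bE_{0,-1}$ with $ab\ne0$. This becomes a multiple of $S$ on replacing $e_{-1},e_1$ with $te_{-1},\bar te_1$, where $t^2=a/b$.
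\end{remark}

\begin{theorem}\label{thm:nonreg}
For all $m\ge2$, the complex structure $J_\fq$ is non-regular.
\end{theorem}

\begin{proof}
The eigenvalues of $H+cS+N\in\fq$, where $H\in\fth$ and $N\in\fn$, are $h_0\pm c$ and the $h_j$ with $j\ne-1,0$. So every nilpotent matrix of $\fq$ lies in $\fn$.

Suppose that a $\sigma$-stable Cartan subalgebra normalizes $\fq$. Then it also normalizes $\sigma(\fq)$, so each of its $2k(2k+1)$ root spaces, being one-dimensional, lies in $\fq$ or in $\sigma(\fq)$. As $\sigma$ permutes the root spaces, exactly half of them lie in $\fq$. Root vectors are nilpotent matrices, so $\dim\fn\ge k(2k+1)$, against \eqref{eq:dim}.
\end{proof}

\begin{remark}
The $\sigma$-stability in Definition \ref{def:reg}, which is also used in the proof of \cite[Theorem 5.2]{FGM}, cannot be dropped: the Cartan subalgebra $\{H\in\fh:h_{-1}=h_0\}\oplus\C S$ of $\fg$ does normalize $\fq$.
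\end{remark}

\subsection{Special Hermitian metrics}

From now on we fix
\begin{equation}\label{eq:H}
H\in\fth\quad\text{with}\quad h_{-1}=h_0=h_1+1 .
\end{equation}
Such an element exists. Otherwise the equations $h_{-1}=h_0=h_1$ would hold on $\fth$, hence on $\sigma(\fth)$, hence on all of $\fh$.

\begin{theorem}\label{thm:bal}
For all $m\ge2$, the subalgebra $\fq$ has a basis of matrices that commute with their own conjugates. In particular, $(\fsl(2m-1,\R),J_\fq)$ admits a balanced metric.
\end{theorem}

\begin{proof}
If $R=uv^T$ and $v^T\sigma(u)=0$, then $R\,\sigma(R)=0$ and, by conjugation, $\sigma(R)R=0$. Thus
\begin{equation}\label{eq:key}
v^T\sigma(u)=0\quad\Longrightarrow\quad[uv^T,\sigma(uv^T)]=0 .
\end{equation}
Consider the following elements of $\fq$:
\begin{enumerate}[(a)]
\item a basis of $\fth$;
\item the matrices $E_{j,l}\in\fn$ with $j+l\neq0$;
\item the matrices $R_j=(e_{-j}+e_{-1})(e_j-e_1)^T\in\fn$, for $2\le j\le k$;
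\item the two matrices $X_\pm=H\pm S-E_{-1,1}\mp E_{0,1}$.
\end{enumerate}
Modulo the span of (a) and (b), the space $\fq$ has the basis $S,E_{-1,1},\dots,E_{-k,k}$, while
\[
X_\pm\equiv\pm S-E_{-1,1},\qquad R_j\equiv E_{-j,j}-E_{-1,1}.
\]
So (a)--(d) form a basis of $\fq$.

The matrices (a) commute with their conjugates because they are diagonal. The matrices (b) and (c) do so by \eqref{eq:key}, since $e_l^Te_{-j}=0$ in case (b) and $(e_j-e_1)^T(e_j+e_1)=0$ in case (c). For (d), write $X_\pm=D+R_\pm$, where
\[
D=H-E_{-1,-1}-E_{0,0},\qquad R_\pm=(e_{-1}\pm e_0)(e_{-1}\pm e_0-e_1)^T .
\]
As $(e_{-1}\pm e_0-e_1)^T(e_1\pm e_0)=0$, \eqref{eq:key} applies to $R_\pm$. The matrices $R_\pm$ and $\sigma(R_\pm)$ are supported in the central $3\times3$ block, on which the diagonal matrices $D$ and $\sigma(D)$ are scalar by \eqref{eq:H}. Therefore $[X_\pm,\sigma(X_\pm)]=0$.

Since $\fsl(2m-1,\R)$ is unimodular, Lemma \ref{lem:bal} gives the balanced metric.
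\end{proof}

\begin{example}
For $m=2$, the subalgebra $\fq$ consists of the matrices
\[
\begin{pmatrix}a&b&x\\ b&a&y\\0&0&-2a\end{pmatrix},\qquad a,b,x,y\in\C,
\]
and the basis above is
\[
\frac13\begin{pmatrix}1&0&0\\0&1&0\\0&0&-2\end{pmatrix},\qquad
\begin{pmatrix}0&0&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&\pm1&-1\\ \pm1&1&\mp1\\0&0&0\end{pmatrix}-\frac23\operatorname{Id}.
\]
\end{example}

\begin{corollary}\label{cor:skt}
For all $m\ge2$, no Hermitian metric on $(\fsl(2m-1,\R),J_\fq)$ is pluriclosed.
\end{corollary}

\begin{proof}
Take $H$ as in \eqref{eq:H} and $Y=E_{0,1}$, so that $\sigma(Y)=E_{0,-1}$. Then
\[
[H,Y]=(h_0-h_1)Y=Y,\qquad [H,\sigma(Y)]=(h_0-h_{-1})\sigma(Y)=0,
\]
and conjugating the second identity gives $[\sigma(H),Y]=0$. We have already seen that $[H,\sigma(H)]=[Y,\sigma(Y)]=0$, so Lemma \ref{lem:skt} applies.
\end{proof}

\begin{remark}
The group $\operatorname{SL}(2m-1,\R)$ has cocompact lattices \cite{Bor}, and the metric of Theorem \ref{thm:bal} descends to the corresponding compact quotients. A pluriclosed metric on such a quotient could be averaged to an invariant one \cite[Section 2.2]{Kw1}, so there is none by Corollary \ref{cor:skt}. This agrees with the conjecture of Fino and Vezzoni \cite{FV} that a compact complex manifold carrying both kinds of metric is K\"ahler, which Kwong \cite{Kw2} has proved for all compact quotients of Lie groups with left-invariant complex structures.
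\end{remark}

\end{document}
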